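# Short proofs that EFX with externalities is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligkas, Eiben, Korchemna and Schierreich proved that deciding whether an EFX allocation exists under additive externalities is NP-complete, even with three agents and no weak chores. We give a reduction from Partition whose correctness follows from two short steps, with no case analysis. The same kind of instance gives a shorter proof of their companion theorem for six values and three item types, and strengthens it to the values $\{0,1,2\}$ and two item types.

## 1. Introduction

### The problem

We use the model of Aziz, Suksompong, Sun and Walsh [1]. An *allocation* $\pi=(\pi_1,\dots,\pi_n)$ partitions a finite set of items among $n$ agents. Bundles may be empty. Agent $i$ gets value $V_i(j,a)$ when item $a$ goes to agent $j$, and

$$V_i(\pi)=\sum_j\sum_{a\in\pi_j}V_i(j,a).$$

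Values are integers written in binary.

The *envy* of $i$ towards $j$ is $V_i(\pi^{i\leftrightarrow j})-V_i(\pi)$, where $\pi^{i\leftrightarrow j}$ is obtained by swapping their bundles. An allocation is *envy-free* if no envy is positive. It is *EFX* if, whenever the envy of $i$ towards $j$ is positive, every deletion of one item that strictly lowers this envy makes it nonpositive.

An instance has *no weak chores* if $V_i(i,a)\ge V_i(j,a)$ for all $i,j,a$. Items $a$ and $b$ have the same *type* if $V_i(j,a)=V_i(j,b)$ for all $i,j$.

### Previous results

Aziz et al. [1] showed that an EFX allocation always exists for two agents. They also gave an instance with three agents and seven items that has none.

Deligkas, Eiben, Korchemna and Schierreich [3] proved that deciding existence is NP-complete, with no weak chores, in each of two settings.

* **Three agents** [3, Theorem 3.1]. They reduce from Equal-Cardinality Partition, shift the numbers by a large constant, and add two special items with large negative externalities. They then examine the nine placements of these two items (six up to symmetry).
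* **Six values and three item types** [3, Theorem 3.2]. They reduce from Minimum Bisection in cubic graphs, with one agent per edge. Four of the six values grow with the graph.

These are the only proofs of the two theorems that I know. More recently, Connor, Dupré la Tour, Narayan and Schierreich [2] showed that deleting $O(\sqrt n)$ items per pair of agents suffices to remove envy in a suitable allocation. They also showed that this is tight even for binary values without weak chores.

### What is new

We prove both theorems of [3] in stronger forms.

**Theorem 1.** *Deciding whether an EFX allocation exists is NP-complete for three agents and no weak chores. Moreover, it is NP-hard to distinguish such instances that have an envy-free allocation from those that have no EFX allocation.*

**Theorem 2.** *Deciding whether an EFX allocation exists is NP-complete for instances with two item types, all values in $\{0,1,2\}$, and no weak chores.*

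The main contribution is the proof of Theorem 1. Seat the agents in a circle and add six tiny items, called tokens. Comparisons in one direction around the circle force every agent to hold a token. Comparisons in the other direction then force an exactly equal split of everything else.

The only outside result used for Theorem 1 is the NP-completeness of Partition. The only one used for Theorem 2 is the NP-completeness of Balanced Complete Bipartite Subgraph.

Some ingredients are known. The differences $d_{ij}$ below appear in [1] for two agents, and in [2] as the "asymmetric envy model". The lower bound in [2] also lets an agent count different items against different rivals. That a tiny item makes EFX behave like envy-freeness is a familiar observation, and it is also used in [3].

## 2. Token instances

Both problems are in NP, since EFX can be checked for each pair of agents and each item. Both hardness proofs use the following instances.

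Each item $a$ has a positive integer weight $w(a)$. Some items are *tokens*, and these have weight $1$. Each agent regards some of the other agents as *friends*; this relation need not be symmetric. An agent benefits from her own items and from her friends' non-token items:

$$
V_i(j,a)=\begin{cases}
w(a)&\text{if } j=i,\\
w(a)&\text{if $j$ is a friend of $i$ and $a$ is not a token},\\
0&\text{otherwise.}
\end{cases}
$$

There are no weak chores. Given an allocation, write $t_i$ for the number of tokens in $\pi_i$ and $w(\pi_i)$ for its total weight.

**Lemma 3.** *The envy of $i$ towards $j$ is $t_j-t_i$ if $j$ is a friend of $i$, and $w(\pi_j)-w(\pi_i)$ otherwise. An allocation is EFX if and only if, for all $i\ne j$,*

$$t_j\le t_i+1\qquad\text{if $j$ is a friend of $i$,}\tag{F}$$

$$w(\pi_j)-w(a)\le w(\pi_i)\ \text{ for all }a\in\pi_j\qquad\text{otherwise.}\tag{W}$$

*Proof.* Put $d_{ij}(a)=V_i(i,a)-V_i(j,a)\ge0$. The envy of $i$ towards $j$ equals

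$$\sum_{a\in\pi_j}d_{ij}(a)-\sum_{a\in\pi_i}d_{ij}(a).$$

Deleting $a$ lowers it exactly when $a\in\pi_j$ and $d_{ij}(a)>0$, and then lowers it by $d_{ij}(a)$. So EFX says that the envy is at most $d_{ij}(a)$ for every such $a$. If $j$ is a friend of $i$, then $d_{ij}$ is $1$ on tokens and $0$ elsewhere. Otherwise $d_{ij}=w$. ∎

## 3. Three agents: proof of Theorem 1

Partition asks whether given positive integers $s_1,\dots,s_m$ with sum $2B$ have a subcollection with sum $B$. It is NP-complete [4, problem SP12]. Add the number $s_0=B$. The answer is yes if and only if $s_0,\dots,s_m$ can be split into three parts of equal sum, because in such a split $s_0$ forms a part by itself.

**Construction.** The agents are the residues modulo $3$, and the only friend of agent $i$ is $i-1$. There are six tokens, and $m+1$ further items of weights $7s_0,\dots,7s_m$.

Given an allocation, let $\sigma_i$ be the sum of the numbers $s_r$ whose items go to agent $i$. Thus $w(\pi_i)=7\sigma_i+t_i$.

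**An equal split gives an envy-free allocation.** Give each agent one part and two tokens. All bundles have the same weight and the same number of tokens. The allocation is therefore envy-free, and hence EFX.

**An EFX allocation gives an equal split.**

1. *Every agent has a token.* If $t_i=0$, then (F) gives $t_{i-1}\le1$ and then $t_{i-2}\le2$. This accounts for at most three of the six tokens.

2. *The sums are equal.* Agent $i+1$ is not a friend of $i$. Applying (W) to a token in $\pi_{i+1}$ gives
$$7\sigma_{i+1}\le w(\pi_{i+1})-1\le w(\pi_i)\le7\sigma_i+6.$$
The sums are integers, so $\sigma_{i+1}\le\sigma_i$ for every $i$. Hence $\sigma_0\ge\sigma_1\ge\sigma_2\ge\sigma_0$.

The construction takes polynomial time, so both assertions of Theorem 1 follow. ∎

## 4. Two item types: proof of Theorem 2

A *$k$-biclique* in a graph is a pair of disjoint $k$-element vertex sets $S,T$ such that every vertex of $S$ is adjacent to every vertex of $T$. Given a graph and $k$, deciding whether there is a $k$-biclique is NP-complete ([4, problem GT24]; see [5] for a proof). We first pad the graph, using a standard property of Cartesian products.

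**Lemma 4.** *The biclique problem remains NP-hard when every vertex has at least $2k-1$ neighbours and at least $k$ non-neighbours other than itself.*

*Proof.* Let $(G,k)$ be an instance. We may assume that $k\ge3$ and that $G$ is nonempty with no isolated vertices. Arrange $2k-1$ copies of $G$ as rows, and join the copies of each vertex into a clique, called a column. Every vertex now has at least $(2k-2)+1$ neighbours. It also has $2k-2\ge k$ non-neighbours in any other column.

A $k$-biclique of $G$ appears in every row. Conversely, let $(S,T)$ be a $k$-biclique of the new graph. Call rows and columns *lines*. Two vertices on no common line have at most two common neighbours. Since $k\ge3$, any two vertices of $S\cup T$ therefore share a line.

Take a line through two of them. A vertex off this line shares a line with only one vertex on it, so the line contains all of $S\cup T$. A column has only $2k-1$ vertices. The line is therefore a row, and $G$ has a $k$-biclique. ∎

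**Construction.** Take an $n$-vertex graph as in Lemma 4. The agents are its vertices, and an agent's friends are her neighbours. There are $2k$ tokens and $n-k$ *large* items of weight $2$. This instance has two item types and values in $\{0,1,2\}$, and it is built in polynomial time.

**A $k$-biclique $(S,T)$ gives an EFX allocation.** Give one token to each agent in $S\cup T$, and one large item to each agent outside $T$. Nobody has two tokens, so (F) holds.

Condition (W) is trivial if $\pi_j$ is a single item. Otherwise $j\in S$, and deleting an item from $\pi_j$ leaves weight at most $2$. Every non-neighbour of $j$ lies outside $T$ and so holds weight at least $2$. Thus (W) holds.

**An EFX allocation gives a $k$-biclique.** Nobody has two or more tokens. Otherwise, by (F), each of her at least $2k-1$ neighbours would have one, for a total of at least $2k+1$.

Deleting a lightest item from a bundle therefore leaves only large items. So (W) gives

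$$w(\pi_i)\ge2(|\pi_j|-1)\qquad\text{for all distinct non-adjacent }i,j.\tag{1}$$

Let $T$ be the set of agents with no large item, and let $S$ be the set of agents with at least two items. There are only $n-k$ large items, so $|T|\ge k$. Each agent in $T$ holds weight at most $1$. Hence $S$ and $T$ are disjoint, and by (1) every agent in $T$ is adjacent to every agent in $S$.

It remains to show that $|S|\ge k$. If all bundles have at most two items, this holds because there are $n+k$ items. If some agent has three or more, then by (1) each of her at least $k$ non-neighbours holds weight at least $4$, and so belongs to $S$. ∎

## 5. Remarks

These remarks are not needed for the proofs above.

**A five-item counterexample.** Step 1 of Section 3 needs only that there are at least four tokens, and Step 2 only that there are at most six. So the same three agents, with four tokens and one item of weight $7$, have no EFX allocation. The example in [1] has seven items.

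**Any fixed number of agents.** The proof of Theorem 1 works for every fixed $n\ge3$. Use the residues modulo $n$, add $n-2$ copies of $B$, take $n(n-1)$ tokens, and replace $7$ by $n(n-1)+1$. An equal split, with $n-1$ tokens per agent, is envy-free. In Step 1, an agent without a token would limit the total to $0+1+\dots+(n-1)<n(n-1)$. Step 2 then shows in the same way that all sums equal $B$, and some part contains none of the added copies.

**Neither count in Theorem 2 can be lowered while keeping the other.** Consider an instance without weak chores that has one item type, or has two item types and at most two distinct values. List the items type by type and deal them to the agents cyclically.

Each difference $d_{ij}$ equals some constant $\delta\ge0$ on a union of types, and $0$ elsewhere. That union is a consecutive block of the list, so the numbers of its items held by any two agents differ by at most one. The envy of $i$ towards $j$ is thus at most $\delta$, and every deletion that lowers it does so by $\delta$. Hence an EFX allocation always exists in these instances.

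## References

[1] H. Aziz, W. Suksompong, Z. Sun and T. Walsh. Fairness concepts for indivisible items with externalities. *Proceedings of AAAI 2023*. arXiv:2110.09066.

[2] F. Connor, M. Dupré la Tour, V. V. Narayan and Š. Schierreich. Tight asymptotic bounds for fair division with externalities. arXiv:2601.13287, 2026.

[3] A. Deligkas, E. Eiben, V. Korchemna and Š. Schierreich. The complexity of fair division of indivisible items with externalities. *Proceedings of AAAI 2024*, 9653–9661. Theorem numbers refer to the full version, arXiv:2308.08869.

[4] M. R. Garey and D. S. Johnson. *Computers and Intractability: A Guide to the Theory of NP-Completeness*. W. H. Freeman, 1979.

[5] D. S. Johnson. The NP-completeness column: an ongoing guide. *Journal of Algorithms* 8(3):438–448, 1987.
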